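\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\def\al{\alpha}
\def\ga{\gamma}
\def\la{\lambda}
\def\ep{\epsilon}
\def\cO{{\mathcal O}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Vh{V_{\rm hid}}

\title[The hidden sector of the minimal heterotic standard model]{NON-EXISTENCE OF STABLE HIDDEN BUNDLES FOR THE MINIMAL HETEROTIC STANDARD MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the anomaly of the minimal heterotic standard model of Braun, He, Ovrut and Pantev cannot be cancelled by a slope semistable hidden bundle and fivebranes, for any K\"ahler class and any structure group in $E_8$. The obstruction is an inequality for second Chern classes on the $\Z_3\times\Z_3$ quotient of the Schoen threefold. It is independent of the polarization, and stable bundle extensions show that it is optimal.
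\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Calabi-Yau threefold $X$ obtained as a free $\Z_3\times\Z_3$ quotient of a fiber product of two rational elliptic surfaces. On $X$, Braun, He, Ovrut and Pantev \cite{BHOP} found an $SU(4)$ bundle $V$ which yields exactly the matter spectrum of the supersymmetric standard model, with right-handed neutrinos. This compactification is known as the minimal heterotic standard model, or the $B-L$ MSSM. To complete it to a supersymmetric vacuum at tree level one needs a polystable bundle $\Vh$ in the hidden $E_8$ and an effective (possibly zero) fivebrane class $[W]$ with
\begin{equation}\label{anom}
c_2(TX)=c_2(V)+c_2(\Vh)+[W].
\end{equation}
We show that no such pair $(\Vh,[W])$ exists, for any K\"ahler class.

The opposite answer had been expected \cite{BHOP}. The class $c_2(TX)-c_2(V)$ is not effective, so a hidden bundle is needed. Braun, He and Ovrut \cite{BHO} found an open cone of K\"ahler classes in which $V$ is stable and this class satisfies the Bogomolov inequality, and they left the construction of $\Vh$ open. For an earlier version of the model \cite{BHOPext}, G\'omez, Lukic and Sols \cite{GLS} proved that one particular rank two candidate is unstable. The completions found later \cite{BHO13}, \cite{ADO} use line bundles and a fivebrane, together with a genus one correction to the slope. Our result shows that the tree level problem has no solution with any hidden bundle, abelian or not.

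We proceed as follows. In Section 2, we recall that a semistable sheaf on a threefold satisfies Bogomolov inequalities with respect to a whole cone of divisor classes (Lemma \ref{bog}). This is a theorem of Pavel, Ross and Toma \cite{PRT}, and we include a short proof. In Section 3, we optimize over this cone on $X$ and eliminate the polarization. The outcome is Corollary \ref{free}, an inequality for the second Chern class alone. In Section 4, we prove a converse: every rational class which satisfies the inequality has a multiple which is the second Chern class of a stable rank two extension (Proposition \ref{sharp}). In Section 5, we allow polarizations which do not come from K\"ahler classes. There the inequalities no longer suffice, and we add an integrality argument which excludes hidden bundles of rank at most $13$ (Proposition \ref{herm}). In Section 6, we deduce the statement above (Theorem \ref{main}). We also show that for hidden structure group $SU(n)$ the Hull-Strominger system has no solution, even with a non-K\"ahler metric (Corollary \ref{HS}).

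All varieties are complex, and Chern classes are taken with real coefficients.


\section{Method of proof}

Let $Y$ be a smooth projective threefold with a very ample divisor $H$. We write $N^1(Y)$ and $N_1(Y)$ for the real vector spaces of divisor and curve classes. We call $\ga\in N_1(Y)$ \emph{positive} if there is an $\ep>0$ with
$$
\ga D\geq \ep H^2D\quad\text{for all effective divisors } D.
$$
The positive classes form a convex cone. It contains $J^2$ for every real ample class $J$, because $J^2D\geq \ep^2H^2D$ as soon as $J-\ep H$ is ample. For positive $\ga$, stability of torsion free sheaves is defined by the slope $c_1(E)\ga/{\rm rk}\,E$. For $\ga=J^2$ this is the usual stability with respect to $J$.

For $E$ of rank $r$ put
$$
\delta(E)=c_2(E)-\frac{r-1}{2r}c_1(E)^2=\frac{c_1(E)^2}{2r}-ch_2(E).
$$
If $F\subset E$ is saturated of rank $k$ with $0<k<r$, the additivity of $ch_2$ gives
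\begin{equation}\label{add}
\delta(E)=\delta(F)+\delta(E/F)-\frac{k(r-k)}{2r}\,\xi_F^2,
\qquad \xi_F:=\frac{c_1(F)}{k}-\frac{c_1(E/F)}{r-k}.
\end{equation}
The sheaf $E$ is $\ga$-semistable exactly if $\xi_F\ga\leq 0$ for all such $F$.

The method is to move the polarization until a given sheaf becomes an extension of semistable sheaves of equal slope, and then to apply \eqref{add}. The first step is standard (cf. \cite[Section 4.C]{HL}, \cite{GKP}).

\begin{lem}\label{wall}
Let $\ga_0,\ga_1$ be positive and $\ga_t=(1-t)\ga_0+t\ga_1$. Let $E$ be semistable for $\ga_0$ but not for $\ga_1$. Then there are $t_0\in[0,1)$ and a saturated subsheaf $0\neq F\subsetneq E$ such that
\begin{enumerate}
\item $E$ is $\ga_t$-semistable for $0\leq t\leq t_0$,
\item $\xi_F\ga_{t_0}=0$ and $\xi_F\ga_1>0$,
\item $F$ and $E/F$ are $\ga_{t_0}$-semistable.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $n$ such that each $(\Lambda^kE)^{**}$ with $0<k<r$ embeds in a sum of copies of $\cO_Y(nH)$. For $F\subset E$ of rank $k$ there is then a non-zero map $\det F\to\cO_Y(nH)$. Hence $nH-c_1(F)$ is the class of an effective divisor $D_F$. If $\xi_F\ga_1>0$, then $\ga_1D_F$ is bounded above independently of $F$, and so is $H^2D_F$. Effective divisors of bounded degree lie in finitely many classes. So only finitely many classes $\xi_F$ satisfy $\xi_F\ga_1>0$.

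For each of these, the affine function $t\mapsto\xi_F\ga_t$ has a unique zero in $[0,1)$. Let $t_0$ be the smallest of these zeros, and let $F$ realize it. For all other saturated subsheaves the function is non-positive on $[0,1]$. This proves (i) and (ii). Finally, $F$ and $E/F$ have the same $\ga_{t_0}$-slope as the semistable sheaf $E$, which gives (iii).
\end{proof}

We call a real ample class $\al$ \emph{admissible} for $\ga$ if $\al\xi^2<0$ for all $0\neq\xi\in N^1(Y)$ with $\xi\ga=0$. In the language of \cite{PRT}, $(\ga,\al)$ is then a Hodge-Riemann pair. The next Lemma is the threefold case of the conjecture of \cite{PRT}, which is proved there. It is closely related to the instability theorems of Bogomolov and Langer \cite[Section 7.3]{HL}, \cite{La}.

\begin{lem}\label{bog}
If $\ga$ is positive, $\al$ is admissible for $\ga$ and $E$ is $\ga$-semistable, then $\delta(E)\al\geq 0$.
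\end{lem}

\begin{proof}
Admissibility is an open condition, so we may assume that $\al$ is rational. By the Hodge index theorem the form $q(\xi,\eta)=\al\xi\eta$ on $N^1(Y)$ is non-degenerate, with exactly one positive direction. Write $\ga=q(\beta,\cdot)$. Admissibility means $q(\beta,\beta)>0$, and we have $q(\beta,\al)=\ga\al>0$. Thus $\beta$ and $\al$ lie in the same component of the cone $\{q(\xi,\xi)>0\}$. This component is convex, so $\al$ is admissible for all the positive classes $\ga_t=(1-t)\ga+t\al^2$ with $0\leq t\leq 1$.

We use induction on the rank, for all $\ga$ simultaneously. If $E$ is $\al^2$-semistable, as it is in rank one, the assertion is the classical Bogomolov inequality \cite[Theorem 7.3.1]{HL}. Otherwise take $t_0$ and $F$ from Lemma \ref{wall}. By induction $\delta(F)\al\geq 0$ and $\delta(E/F)\al\geq 0$. Moreover $\al\xi_F^2\leq 0$, since $\xi_F\ga_{t_0}=0$. Now apply \eqref{add}.
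\end{proof}

Let $\ga$ be positive. We say that $w\in N_1(Y)$ is \emph{attainable} for $\ga$ if it is a non-negative real combination of classes of curves and of classes $\delta(E)$ with $E$ $\ga$-semistable. The class $c_2(\Vh)+[W]$ in \eqref{anom} is of this kind. Lemma \ref{bog} gives
\begin{equation}\label{test}
w\al\geq 0\quad\text{if $w$ is attainable and $\al$ is admissible for $\ga$.}
\end{equation}
On any threefold fibered over a curve, this improves the usual condition $wJ\geq 0$ for classes of negative fiber degree.

\begin{cor}\label{fibered}
Let $J$ be ample and let $\phi\neq 0$ be nef with $\phi^2=0$. If $w$ is attainable for $J^2$, then
$$
wJ+\frac{J^3}{J^2\phi}\,w\phi\geq 0.
$$
\end{cor}

\begin{proof}
Let $\xi\neq0$ satisfy $\xi J^2=0$, and put $\phi_0=\phi-(J^2\phi/J^3)J$. Then $\phi_0J^2=0$ and $\phi_0^2J=-(J^2\phi)^2/J^3$. We apply the Hodge index inequality for the nef class $\phi$, and then the Cauchy-Schwarz inequality for the positive definite form $-J\xi\eta$ on $(J^2)^\perp$. This gives
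$$
(\xi^2\phi)(J^2\phi)\leq(\xi\phi J)^2=(\xi\phi_0J)^2\leq(-\xi^2J)\frac{(J^2\phi)^2}{J^3}.
$$
Hence $J+t\phi$ is admissible for $0\leq t<J^3/J^2\phi$. Apply \eqref{test} and pass to the limit.
\end{proof}


\section{Chern class conditions on the Schoen quotient}

We first collect the facts about $X$ which we need, see \cite{BOPR}, \cite{GLS} and \cite[Sections 2, 4.2, 5]{BHO}. One has $X=\tilde X/(\Z_3\times\Z_3)$ with $\tilde X=B_1\times_{{\mathbb P}^1}B_2$. Here $B_i$ is a rational elliptic surface with fiber class $f=-K_{B_i}$. It carries a nef divisor $t_i$ with $t_i^2=1$ and $t_if=3$. The pull-backs $\tau_1,\tau_2,\phi$ of $t_1,t_2,f$ to $\tilde X$ are invariant classes, and they form a basis of $H^2(X,\R)=N^1(X)$. The non-zero intersection numbers on $X$ are
$$
\tau_1^2\tau_2=\tau_1\tau_2^2=\frac13,\qquad \tau_1\tau_2\phi=1.
$$
The K\"ahler cone consists of the classes $J=x_1\tau_1+x_2\tau_2+y\phi$ with $x_1,x_2,y>0$. The classes of line bundles on $X$ are
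\begin{equation}\label{lattice}
a\tau_1+b\tau_2+c\phi,\qquad a,b,c\in\Z,\quad a+b\equiv 0\pmod 3.
\end{equation}
Finally, $c_2(TX)=12(\tau_1^2+\tau_2^2)$.

As coordinates of a class $w\in N_1(X)$ we use
$$
A=3w\tau_1,\qquad B=3w\tau_2,\qquad m=-\frac12 w\phi.
$$
Our interest is in the case $m>0$, where $w$ is not effective.

\begin{lem}\label{PQ}
Every positive class $\ga$ on $X$ can be rescaled such that
\begin{equation}\label{norm}
\ga\tau_1=P+2,\qquad \ga\tau_2=Q+2,\qquad \ga\phi=6
\end{equation}
with $P,Q>0$. It is proportional to the square of a K\"ahler class if and only if $PQ>1$.
\end{lem}

\begin{proof}
On $B_i$ the Riemann-Roch formula gives $\chi(3t_i-f)=1$, and $h^2(3t_i-f)=h^0(-3t_i)=0$. So $3t_i-f$ is effective. Summing over the group, we see that $9\phi$ and $9(3\tau_i-\phi)$ are classes of non-zero effective divisors on $X$. A positive class has positive degree on them, which is the first assertion.

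For $J=x_1\tau_1+x_2\tau_2+y\phi$ we have $J^2\phi=2x_1x_2$ and
$$
3J^2\tau_1=x_2(2x_1+x_2+6y),\qquad 3J^2\tau_2=x_1(x_1+2x_2+6y).
$$
Thus $P=(x_2+6y)/x_1$ and $Q=(x_1+6y)/x_2$, so $PQ>1$. Conversely, a pair with $PQ>1$ comes from
\begin{equation}\label{JPQ}
J(P,Q)=(1+Q)\tau_1+(1+P)\tau_2+\frac{PQ-1}{6}\,\phi.
\end{equation}
\end{proof}

From now on positive classes are normalized by \eqref{norm}. For a real class $\xi=a\tau_1+b\tau_2+c\phi$ we put $e=-c-(a+b)/3$. By \eqref{lattice}, $e$ is an integer if $\xi$ is the class of a line bundle. A direct computation gives
\begin{equation}\label{slope}
\xi\ga=Pa+Qb-6e,
\end{equation}
\begin{equation}\label{square}
3\xi^2\tau_1=-b(b+6e),\qquad 3\xi^2\tau_2=-a(a+6e),\qquad \xi^2\phi=2ab.
\end{equation}
We introduce the nef classes
$$
\nu_1=\frac{6\tau_1+P\phi}{2(1+Q)},\qquad \nu_2=\frac{6\tau_2+Q\phi}{2(1+P)}.
$$
Inserting $6e=Pa+Qb$ in \eqref{square}, we find
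\begin{equation}\label{diag}
\xi^2\nu_1=-b^2,\qquad \xi^2\nu_2=-a^2\qquad\text{if }\xi\ga=0.
\end{equation}

\begin{prop}\label{ineq}
Let $w$ be attainable for the positive class $\ga$. Then
$$
u:=w\nu_1=\frac{A-Pm}{1+Q}\geq 0,\qquad v:=w\nu_2=\frac{B-Qm}{1+P}\geq 0.
$$
If $m>0$, then moreover
\begin{equation}\label{linear}
m\big((B+m)P+(A+m)Q\big)\leq AB-m^2.
\end{equation}
\end{prop}

\begin{proof}
For $\la,\ep>0$ the class
$$
\al=(\la^2+\ep)\nu_1+(1+\ep)\nu_2+\la\phi
$$
is ample. A class $\xi\neq 0$ with $\xi\ga=0$ has $(a,b)\neq(0,0)$, so \eqref{square} and \eqref{diag} give
$$
\al\xi^2=-(\la b-a)^2-\ep(a^2+b^2)<0.
$$
Thus $\al$ is admissible. We apply \eqref{test} and let $\ep\to 0$ to obtain
$$
\la^2u-2\la m+v\geq 0\quad\text{for all }\la>0.
$$
The limits $\la\to\infty$ and $\la\to0$ give $u,v\geq 0$. If $m>0$, then necessarily $u>0$, and the choice $\la=m/u$ gives $uv\geq m^2$. This reads
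$$
(A-Pm)(B-Qm)\geq m^2(1+P)(1+Q).
$$
The terms in $PQ$ cancel, and what remains is \eqref{linear}.
\end{proof}

\begin{cor}\label{free}
Let $w$ have $m>0$ and be attainable for $J^2$, where $J$ is any K\"ahler class. Then $A,B>0$ and
\begin{equation}\label{key}
\frac{1}{\sqrt{A+m}}+\frac{1}{\sqrt{B+m}}<\frac{1}{\sqrt m}.
\end{equation}
\end{cor}

\begin{proof}
We have $A\geq Pm>0$ and $B\geq Qm>0$. Put $\bar A=A+m$ and $\bar B=B+m$. As $PQ>1$, we have $\bar BP+\bar AQ>2\sqrt{\bar A\bar B}$. So \eqref{linear} gives
\begin{equation}\label{key2}
2m\sqrt{\bar A\bar B}<AB-m^2=\bar A\bar B-m(\bar A+\bar B).
\end{equation}
This says $m\big(\sqrt{\bar A}+\sqrt{\bar B}\big)^2<\bar A\bar B$, which is \eqref{key}.
\end{proof}


\section{Stable extensions on the Schoen quotient}

We now show that \eqref{key} cannot be improved. We use non-split extensions of line bundles, with a polarization for which the slope of the quotient is positive but smaller than the degree of every non-zero effective divisor. For this way of obtaining stability see \cite{Qin} in the case of surfaces and \cite[Proposition 6.1]{AC} in the case of Calabi-Yau threefolds.

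\begin{lem}\label{ext}
Let $D$ be a divisor on $X$ whose class has $a,b,e>0$ and $ab<9e^2$. Then there is a non-split extension
$$
0\to\cO_X(D)\to U\to\cO_X(-D)\to 0,
$$
and $U$ is stable with respect to some K\"ahler class.
\end{lem}

\begin{proof}
\underline{\it Step 1:} The extensions are classified by $H^1(X,\cO_X(2D))$. We have $D^3=-ab(a+b+6e)$ and $c_2(TX)D=4(a+b)$. Since $a$ and $b$ are positive integers, the Riemann-Roch formula gives
$$
\chi(\cO_X(2D))=-\frac43ab(a+b+6e)+\frac23(a+b)<0.
$$
The classes $\tau_1,\phi$ are nef and $D\tau_1\phi=b>0$, so $h^3(2D)=h^0(-2D)=0$. Hence $h^1(2D)>0$, and we can choose $U$ non-split.

\underline{\it Step 2:} On the connected open set $\{P,Q>0,\ PQ>1\}$ the affine function $Pa+Qb-6e$ is unbounded above, and its infimum is $2\sqrt{ab}-6e<0$. So it vanishes at some point and is negative at points arbitrarily close to it. Near this point the class $J=J(P,Q)$ of \eqref{JPQ} has $J-\ep H$ ample for a fixed $\ep>0$. Thus $J^2D'\geq\ep^2$ for all non-zero effective divisors $D'$. By \eqref{slope} we can choose $J$ in this neighbourhood with
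$$
0<-DJ^2<\ep^2.
$$

\underline{\it Step 3:} A saturated rank one subsheaf $M\subset U$ is a line bundle. If it maps to zero in $\cO_X(-D)$, then $c_1(M)J^2\leq DJ^2<0$. Otherwise $M\cong\cO_X(-D-D')$ with $D'$ effective, and $D'\neq 0$ because the extension does not split. Then $c_1(M)J^2\leq-DJ^2-\ep^2<0$. So $U$ is stable.
\end{proof}

\begin{prop}\label{sharp}
For a rational class $w\in N_1(X)$ with $m>0$ the following are equivalent:
\begin{enumerate}
\item $w$ is attainable for the square of some K\"ahler class,
\item $A,B>0$ and \eqref{key} holds,
\item a positive multiple of $w$ is the second Chern class of a rank two bundle with trivial determinant which is stable for some K\"ahler class.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by Corollary \ref{free}. Assume (ii). After passing to a multiple we may suppose that $A,B,m$ are integers. By \eqref{lattice} there is a divisor $D$ with
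$$
a=6m\bar B,\qquad b=6m\bar A,\qquad e=\bar A\bar B-m(\bar A+\bar B).
$$
Condition \eqref{key} is equivalent to \eqref{key2}, which says $\sqrt{ab}<3e$. So Lemma \ref{ext} gives a stable bundle $U$ with $c_2(U)=-D^2$. By \eqref{square}, the quantities $m,\bar A,\bar B$ take on the class $-D^2$ the values
$$
ab,\qquad b(a+b+6e),\qquad a(a+b+6e).
$$
Since $a+b+6e=6\bar A\bar B$, we conclude $c_2(U)=36m\bar A\bar B\,w$.
\end{proof}

\begin{exa}
For $D=2\tau_1+\tau_2-2\phi$ we have $(a,b,e)=(2,1,1)$. Lemma \ref{ext} gives a stable $SU(2)$ bundle with $(A,B,m)=(7,16,2)$. The minimal heterotic standard model also has $m=2$ (cf. \eqref{w0} below). So the negative instanton number on the fibers is not by itself an obstruction.
\end{exa}


\section{Non-K\"ahler polarizations}

The visible bundle of the minimal model has $c_2(V)=\tau_1^2+4\tau_2^2+4\tau_1\tau_2$, see \cite[(40)]{BHO}. The class to be cancelled is therefore
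\begin{equation}\label{w0}
w_0=c_2(TX)-c_2(V)=11\tau_1^2+8\tau_2^2-4\tau_1\tau_2,
\end{equation}
with $(A,B,m)=(4,7,2)$. If $w_0$ is attainable for a positive class, then \eqref{linear} becomes
\begin{equation}\label{tri}
3P+2Q\leq 4.
\end{equation}
This forces $PQ\leq 2/3$, so it excludes all K\"ahler classes. It does not exclude positive classes with small $P$ and $Q$. For these we use that $e$ is an integer.

\begin{prop}\label{herm}
Let $\ga$ be any positive class on $X$. Let $V_1,\dots,V_l$ be $\ga$-semistable torsion free sheaves, each with vanishing first Chern class and of rank at most $13$. Then $w_0-\sum_ic_2(V_i)$ is neither zero nor effective.
\end{prop}

\begin{proof}
Suppose that $w_0=\sum_i c_2(V_i)+[W]$ with $[W]$ effective or zero.

\underline{\it Step 1:} For $s\geq 1$ the class
$$
\ga(s)=\ga+3(s-1)(P\tau_2^2+Q\tau_1^2)
$$
is positive, because the $\tau_i$ are nef. Its parameters are $(sP,sQ)$. For large $s_1$ they violate \eqref{tri}, so some $V_i$ is not $\ga(s_1)$-semistable. We apply Lemma \ref{wall} to each such $V_i$ and take the first of the resulting walls, $s_0\in[1,s_1)$. The other $V_i$ are semistable at both ends of the segment, hence along all of it. So all $V_i$ are $\ga(s_0)$-semistable.

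One of them, say $V_1$ of rank $n$, has a saturated subsheaf $F$ of rank $k$ with $0<k<n$ such that $F$ and $V_1/F$ are $\ga(s_0)$-semistable and $\eta=c_1(F)$ satisfies
$$
\eta\,\ga(s_0)=0,\qquad \eta\,\ga(s_1)>0.
$$
Let $a,b,e$ be the coordinates of $\eta$. By \eqref{slope} we get $Pa+Qb>0$ and $6e=s_0(Pa+Qb)$. As $e$ is an integer, $e\geq 1$. We now replace $\ga$ by $\ga(s_0)$. Then \eqref{tri} still holds, and
\begin{equation}\label{six}
\eta\ga=0,\qquad Pa+Qb\geq 6.
\end{equation}

\underline{\it Step 2:} Put $N=k(n-k)/n$, so that $\xi_F=\eta/N$. By \eqref{add} the class
$$
w_0+\frac{\eta^2}{2N}=\delta(F)+\delta(V_1/F)+\sum_{i>1}\delta(V_i)+[W]
$$
is attainable for $\ga$. By Proposition \ref{ineq} it has non-negative degree on $\nu_1$ and $\nu_2$. With \eqref{diag} this gives
\begin{equation}\label{ab}
b^2\leq 2Nu,\quad a^2\leq 2Nv,\qquad\text{where}\quad u=\frac{4-2P}{1+Q},\quad v=\frac{7-2Q}{1+P}.
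\end{equation}

\underline{\it Step 3:} Let $d=4-3P-2Q\geq 0$. Then $v=3+d/(1+P)$ and $3u=4+2d/(1+Q)$. Using $PQ<1$ we find
$$
2Pv+3Qu=8-2d\,\frac{1-PQ}{(1+P)(1+Q)}\leq 8.
$$
Now \eqref{six}, the Cauchy-Schwarz inequality, \eqref{tri} and \eqref{ab} give
$$
36\leq(3P+2Q)\Big(\frac{Pa^2}{3}+\frac{Qb^2}{2}\Big)\leq\frac{4N}{3}(2Pv+3Qu)\leq\frac{32N}{3}.
$$
So $N\geq 27/8$. This contradicts $N\leq n/4\leq 13/4$.
\end{proof}


\section{Physical consequences}

The gauge field in the hidden sector is a connection on a principal $E_8$ bundle, and supersymmetry requires it to be Hermitian Yang-Mills. The complexified adjoint bundle $\mathcal E$ is then holomorphic with $c_1(\mathcal E)=0$. It is polystable by the theorem of Kobayashi and L\"ubke \cite[Section 2.3]{LT}. Its contribution to the anomaly is $c_2(\mathcal E)/60$. For the usual embedding of $SU(n)$ in $E_8$ this class equals $c_2(\Vh)$. Supersymmetric fivebranes wrap holomorphic curves, so $[W]$ is effective or zero. Hence \eqref{anom} takes the general form
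\begin{equation}\label{anom2}
c_2(TX)-c_2(V)=\kappa\,c_2(\mathcal E)+[W],\qquad\kappa>0.
\end{equation}

\subsection{The case of a K\"ahler metric}

\begin{thm}\label{main}
Let $V$ be a bundle on $X$ with $c_2(V)=p\tau_1^2+q\tau_2^2+2m\tau_1\tau_2$ and $m>0$. Suppose that \eqref{anom2} holds with $[W]$ effective or zero, where $\mathcal E$ is a torsion free sheaf of any rank which has $c_1(\mathcal E)=0$ and is semistable for some K\"ahler class. Then $p,q<12-2m$ and
\begin{equation}\label{final}
\frac{1}{\sqrt{12-m-p}}+\frac{1}{\sqrt{12-m-q}}<\frac{1}{\sqrt m}.
\end{equation}
In particular, no such $\mathcal E$ and $[W]$ exist for the minimal heterotic standard model \cite{BHOP}, nor for the earlier model \cite{BHOPext}.
\end{thm}

\begin{proof}
The class $c_2(TX)-c_2(V)$ is attainable, and its coordinates are $(12-q-2m,\,12-p-2m,\,m)$. So Corollary \ref{free} gives the first assertion. The minimal model has $(p,q,m)=(1,4,2)$, and the model of \cite{BHOPext} has $(p,q,m)=(-2,7,2)$. Both violate \eqref{final}, since
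$$
\frac13+\frac{1}{\sqrt6}>\frac{1}{\sqrt2},\qquad \frac{1}{\sqrt{12}}+\frac{1}{\sqrt3}>\frac{1}{\sqrt2}.
$$
\end{proof}

Only the second Chern class of $V$ enters. So the conclusion is unchanged if one deforms $V$, reverses the extension which defines it, or enlarges the region in which it is known to be stable.

\begin{exa}
The bundle $V$ of the minimal model is stable for $J=2\tau_1+3\tau_2+\phi$, see \cite[(36)]{BHO}. The usual Bogomolov inequality holds there, as $w_0J=17/3$. However $J^3/J^2\phi=11/2$ and $w_0\phi=-4$, so the left hand side in Corollary \ref{fibered} equals $-49/3$. For general $J$ it equals $(x_2-2x_1-48y)/3$. Thus Corollary \ref{fibered} alone excludes the region $x_2<2x_1+48y$, and Section 3 is needed for the rest of the K\"ahler cone.
\end{exa}

\subsection{The case of a Hermitian metric}

In the Hull-Strominger system \cite{Hu}, \cite{St} the metric on $X$ is only required to be Hermitian and conformally balanced. The system includes the Hermitian Yang-Mills equations, and its Bianchi identity implies \eqref{anom}.

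\begin{cor}\label{HS}
Let $V$ be the bundle of the minimal heterotic standard model. Let $\Vh$ be a direct sum of holomorphic $SU(n_i)$ bundles with all $n_i\leq 13$, and suppose that \eqref{anom} holds with $[W]$ effective or zero. Then $\Vh$ has no Hermitian Yang-Mills connection with respect to any Hermitian metric on $X$. In particular, the Hull-Strominger system on the complex manifold $X$ has no solution with gauge bundles $V$ and $\Vh$.
\end{cor}

\begin{proof}
Let $\omega$ be a Gauduchon metric in the given conformal class, so that $\partial\bar\partial\omega^2=0$. By the $\partial\bar\partial$-lemma on $X$, the degree $\int_Xc_1(L,h)\wedge\omega^2$ of a Hermitian line bundle depends only on its real Chern class. It therefore defines a class $\ga\in N_1(X)$. This class is positive, because $\omega$ dominates a small multiple of a K\"ahler form in the class $H$.

A Hermitian Yang-Mills bundle is polystable for this degree \cite[Section 2.3]{LT}. The summands of $\Vh$ have slope zero, so they would all be $\ga$-semistable. This contradicts Proposition \ref{herm}.
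\end{proof}

The corollary covers $SU(n)\subset E_8$ for all $n\leq 9$, as well as products such as $SU(5)\times SU(5)$. For non-K\"ahler metrics we do not decide the case of an arbitrary subgroup of $E_8$.

\subsection{Corrected slopes}

Theorem \ref{main} concerns the tree level slope, so it does not conflict with the vacua of \cite{BHO13}, \cite{ADO}. In those vacua a genus one term replaces $J^2$ by a different class $\ga$. Our inequalities also restrict such classes. If $\ga$ is positive and the hidden bundle is $\ga$-semistable, then \eqref{tri} holds. In homogeneous form it reads
$$
\ga\,(9\tau_1+6\tau_2)\leq 7\,\ga\phi,
$$
whereas Lemma \ref{PQ} gives, for every K\"ahler class,
$$
J^2(9\tau_1+6\tau_2)>(5+\sqrt6)\,J^2\phi.
$$
So a corrected class must either fail to be positive, or lower this ratio of degrees by more than $\sqrt6-2$. The first alternative occurs in \cite{ADO}, where the ample line bundle $\cO_X(2\tau_1+\tau_2+3\phi)$ is given corrected slope zero.


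\end{document}
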